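\documentclass[prd,amsfonts,amssymb,amsmath,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\hg}{\hat g}
\allowdisplaybreaks

\begin{document}

\title{Nonlinear stability of a bulk viscous fluid in extended symmetric teleparallel gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove a nonlinear stability theorem for the bulk viscous FLRW model with hybrid expansion law in $f(Q,T)=\alpha Q+\lambda T$ gravity. The model is due to Koussour, Shekh, Bennai and Ouali, who judged it unstable because its squared sound speed is negative. We show that every initial geometry on the three-torus close to that of the model, with no symmetry and with vorticity allowed, develops into a future complete solution of the full field equations. This solution stays close to the model and becomes locally de Sitter. The initial time may lie in the decelerating era, and the energy conditions and the transition to acceleration survive the perturbation. Because the viscosity is of Eckart type, runaway solutions have to be excluded, and we prove that this requirement selects exactly one solution. The theorem holds for a class of expansion laws and viscosities, and it includes the Einstein--Eckart system of general relativity.
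\end{abstract}

\maketitle

\section{Introduction}

Supernova observations show that the expansion of the Universe is speeding up \cite{SN}. One response has been to modify general relativity (GR). In $f(Q)$ gravity \cite{BHK} the gravitational field is described by the non-metricity scalar $Q$. Xu et al.\ \cite{Xu} let the Lagrangian depend also on the trace $T$ of the energy-momentum tensor,
\begin{equation}
S=\int\Big(\frac{f(Q,T)}{16\pi}+L_m\Big)\sqrt{-g}\,d^4x .
\end{equation}
We use the sign for which $Q=6H^2$ in a flat FLRW space-time, and matter is not coupled to the affine connection. For $f=\alpha Q+\lambda T$ the connection drops out, and the field equations are
\begin{equation}
-\alpha G_{\mu\nu}=8\pi T_{\mu\nu}-\lambda(T_{\mu\nu}+\theta_{\mu\nu})+\tfrac12\lambda Tg_{\mu\nu},
\qquad \theta_{\mu\nu}=g^{\alpha\beta}\frac{\delta T_{\alpha\beta}}{\delta g^{\mu\nu}} .\label{fe}
\end{equation}

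A second response attributes the acceleration to bulk viscosity, most often in Eckart's form \cite{Eckart}. Koussour et al.\ \cite{K} combined the two ideas and obtained exact viscous solutions that pass from deceleration to acceleration. They found $\vartheta_s^2=d\bar p/d\rho<0$ and concluded that these solutions are unstable. Related viscous $f(Q,T)$ backgrounds were fitted to data in \cite{Arora,K2}, and N\'ajera and Fajardo \cite{NF} developed linear perturbation theory for $f(Q,T)$ gravity. In GR, the stability of Eckart cosmologies has been examined with homogeneous phase spaces and linear perturbations \cite{SM,HVZ,Moreno}. In particular, Hip\'olito-Ricaldi et al.\ \cite{HVZ} stressed that viscous perturbations are not adiabatic.

Nonlinear future stability without symmetry is known for scalar fields \cite{Ring} and for many perfect fluids \cite{RS,Oli,LW}. For an Eckart fluid there is a basic obstacle. Hiscock and Lindblom \cite{HL} showed that it has rapidly growing modes as soon as it moves relative to the time slices, and a rotating fluid moves relative to every slicing. The existence theorems for self-gravitating viscous fluids in \cite{Dis,BDN} concern other stress tensors or relaxation laws, and they are local in time. Gavassino \cite{Gav} recently obtained a well-posed problem for the boosted diffusion equation, a linear model of this obstacle, by restricting the admissible data.

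Here we treat the full nonlinear equations with Eckart's law unchanged. We prescribe the metric and the extrinsic curvature of the initial slice, and we fix the initial viscous stress by demanding that the solution does not run away, as Dirac did for the radiating electron \cite{Dirac}. In this sense we prove that the $\alpha Q+\lambda T$ model of \cite{K} is stable for all future time. To our knowledge this is the first global existence and nonlinear stability theorem without symmetry for a self-gravitating Eckart fluid, either in $f(Q,T)$ gravity or in GR.

The proof borrows Oliynyk's conformal wave gauge \cite{Oli}, Friedrichs' symmetric positive systems \cite{Fr}, the anisotropic counting of derivatives used in characteristic boundary problems \cite{Secchi}, and interpolation between a growing high norm and a bounded low norm, as in \cite{FRS}. The symmetric form of the fluid equations is related to that of Bemfica et al.\ for Israel--Stewart theory \cite{BDN}.

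The paper is arranged as follows. Sec.~\ref{s2} describes the background solutions and states the theorem. Sec.~\ref{s3} derives the exact equations for their perturbations, and Sec.~\ref{s4} solves them. The results are discussed in Sec.~\ref{s5}.

\section{Field equations and solutions}\label{s2}

The viscous fluid is described by
\begin{equation}
T_{\mu\nu}=(\rho+\bar p)u_\mu u_\nu+\bar pg_{\mu\nu},\qquad
\bar p=\gamma\rho-\xi(\rho)\nabla_\mu u^\mu,\qquad 0\le\gamma\le1,
\end{equation}
with $\theta_{\mu\nu}=\bar pg_{\mu\nu}-2T_{\mu\nu}$ as in \cite{K}. Here $\nabla$ is the Levi-Civita derivative. Ref.~\cite{K} gives $\xi$ as a function of time. A covariant law needs a function of state, and we take it to be a function of $\rho$.

As in $f(R,T)$ gravity \cite{FC}, the terms in $\lambda$ can be moved into the source. Put
\begin{equation}
A=-\frac{16\pi+3\lambda}{2\alpha},\quad B=\frac{\lambda}{2\alpha},\quad
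E=A\rho+B\bar p,\quad P=B\rho+A\bar p,\quad W=E+P .
\end{equation}
If $A^2\ne B^2$, Eq.~(\ref{fe}) and the viscous law become
\begin{equation}
G_{\mu\nu}=\cT_{\mu\nu}\equiv Wu_\mu u_\nu+Pg_{\mu\nu},\qquad \nabla_\mu u^\mu=\Theta(E,P),\label{sys}
\end{equation}
where $\Theta=(\gamma\rho-\bar p)/\xi(\rho)$. Our proof works for a general function $\Theta$.

A flat FLRW solution with scale factor $a(t)$ and $H=\dot a/a$ has
\begin{equation}
E_b=3H^2,\qquad P_b=w-3H^2,\qquad w\equiv-2\dot H,\qquad \Theta(E_b,P_b)=3H .
\end{equation}
We impose three conditions on it for $t\ge t_0$.
\begin{itemize}
\item[(C1)] $w>0$, and as $t\to\infty$ we have $w\to0$ and $H\to H_\infty>0$.
\item[(C2)] Near the closure of the curve $(E_b,P_b)$, the function $\Theta$ is smooth and $\Theta_P\equiv\partial\Theta/\partial P<0$.
\item[(C3)] The rate $r\equiv\dot w/w$ has a limit $r_\infty>-H_\infty$.
\end{itemize}
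By (C1), $w$ is integrable and $r_\infty\le0$. Condition (C2) says that the effective viscosity $\zeta=-1/\Theta_P(E_b,P_b)$ is positive. By the implicit function theorem, $P_b$ is a smooth function of $E_b$ on a compact interval, and $dP_b/dE_b=-1-r/3H$. Hence $H$, $\sqrt w$, $r$ and $\zeta^{\pm1}$ are bounded, together with all their time derivatives. Differentiating $\Theta(E_b,P_b)=\sqrt{3E_b}$ gives the linearization
\begin{equation}
\delta\Theta=\frac{\delta E}{2H}-\frac1\zeta\Big(\delta P+\delta E+\frac{r}{3H}\delta E\Big).\label{dth}
\end{equation}

Let us check the conditions for the hybrid law $a=(t^\eta e^{\beta t})^{1/n}$ of \cite{K}, where $\eta,\beta,n>0$. With $x=1/t$ and $b=B/(A+B)$,
\begin{equation}
H=\frac{\beta+\eta x}{n},\quad w=\frac{2\eta x^2}{n},\quad
\rho=\frac{3H^2-bw}{A-B},\quad
\xi=\frac{3(1+\gamma)H^2-[1-(1-\gamma)b]w}{3H(A-B)} .\label{hyb}
\end{equation}
Conditions (C1) and (C3) hold, with $r_\infty=0$. Since $\rho+\bar p=w/(A+B)$, the weak energy condition holds at late times exactly when $A>|B|$, which we now assume.

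Suppose that $d\rho/dx>0$ and $\xi>0$ for $0\le x\le1/t_0$. This is always true for large $t_0$. By (\ref{hyb}) it is true for every $t_0>0$ if
\begin{equation}
3\eta\ge2bn,\qquad 3\eta(1+\gamma)\ge2n[1-(1-\gamma)b].\label{par}
\end{equation}
Then $\rho>0$, and $H$ and $\xi$ are analytic functions of $\rho$ near the closed range of the background density, with $H'>0$. Differentiating $3H^2=A\rho+B(\gamma\rho-3H\xi)$ with respect to $\rho$, we find
\begin{equation}
-\xi(A^2-B^2)\Theta_P=A+B(\gamma-3H\xi')=(6H+3B\xi)H'=\big[3H^2+(A+B\gamma)\rho\big]\frac{H'}{H}>0 .
\end{equation}
Thus (C2) holds.

The values used in \cite{K} are $\alpha=-4.5$, $\lambda=-3\pi$, $\gamma=0.5$, $\eta=1.35$, $\beta=2.05$ and $n=2.5$. They give $A>B>0$ and $b=0.3$, so (\ref{par}) reads $4.05\ge1.5$ and $6.075\ge4.25$. The following theorem therefore applies to that model from any time $t_0>0$.

\begin{theorem}
Let an FLRW solution of (\ref{sys}) on $[t_0,\infty)\times\mathbb T^3$ satisfy (C1)--(C3). There are an integer $s$ and constants $\varepsilon_0,c_0,C>0$ with the following property. Let $g_0$ be any metric and $\cK$ any symmetric tensor on $\mathbb T^3$ with
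\[
\varepsilon\equiv\|g_{0\,ij}-a^2(t_0)\delta_{ij}\|_{H^{s+2}}+\|\cK_{ij}-(Ha^2)(t_0)\delta_{ij}\|_{H^{s+1}}\le\varepsilon_0 .
\]
Then (\ref{sys}) has a classical solution on $[t_0,\infty)\times\mathbb T^3$ that induces the metric $g_0$ and the extrinsic curvature $\cK$ at $t=t_0$. Moreover:

(i) $|E-E_b|+|P-P_b|\le C\varepsilon w$, and the speed of the fluid relative to the slices is at most $C\varepsilon e^{-c_0t}$. The tensor $a^{-2}g_{ij}$ stays within $C\varepsilon$ of $\delta_{ij}$ and converges as $t\to\infty$.

(ii) All causal geodesics are future complete. In an orthonormal frame adapted to the slices, the Riemann tensor differs by $O(w)$ from that of constant curvature $H^2$.

(iii) In the gauge of Sec.~\ref{s3}, it is the only solution with these data that does not run away. This means that the rescaled perturbation $U$ of Eq.~(\ref{U}) is $C^1$ and obeys $|U|+|\partial U|\le\delta_1$ for all $t\ge t_0$, where $\delta_1>0$ depends only on the background.
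\end{theorem}

No constraint is imposed on $(g_0,\cK)$, because the Gauss--Codazzi equations serve to define the initial energy and momentum densities.

\section{Perturbed cosmological model with $f(Q,T)=\alpha Q+\lambda T$}\label{s3}

Let $x^0$ be conformal time, $dt=a\,dx^0$, and let $D_\mu=a^{-1}\partial_\mu$, so that $D_0=\partial_t$. We write
\[
g=a^2\hg,\qquad \hg^{\mu\nu}=\mathrm{diag}(-1,1,1,1)+h^{\mu\nu},\qquad v^\mu=au^\mu,
\]
and move the indices of $v$, $Z$ and the Ricci tensor with $\hg$. Following \cite{Oli}, the gauge is
\[
Z^\mu\equiv\hg^{\alpha\beta}\hat\Gamma^\mu_{\alpha\beta}-2aHh^{0\mu}=0 .
\]
Expand $R^{\mu\nu}[g]$ by the conformal transformation formula and omit the terms $\hat\nabla^{(\mu}Z^{\nu)}+aHZ^0\hg^{\mu\nu}$. This gives the reduced field equations
\begin{multline}
\frac{\hg^{\alpha\beta}\partial_\alpha\partial_\beta h^{\mu\nu}}{2a^2}-H\dot h^{\mu\nu}
+2(H^2+\dot H)\hg^{0(\mu}\delta_0^{\nu)}+2H^2\hg^{0\mu}\hg^{0\nu}\\
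+\big[2H^2-(H^2+\dot H)\hg^{00}\big]\hg^{\mu\nu}+\mathcal Q^{\mu\nu}
=Wv^\mu v^\nu+\tfrac12(E-P)\hg^{\mu\nu},\label{red}
\end{multline}
where $\mathcal Q$ is quadratic in $k_\alpha\equiv D_\alpha h$, with coefficients smooth in $\hg$. The conservation law $\nabla_\mu\cT^{\mu\nu}=0$ and the viscous law are together equivalent to
\begin{equation}
u^\mu\nabla_\mu E+W\Theta=0,\qquad
Wu^\mu\nabla_\mu u^\nu+(g^{\mu\nu}+u^\mu u^\nu)\nabla_\mu P=0,\qquad
\nabla_\mu u^\mu-\Theta=0 .\label{fl}
\end{equation}

The inertia $w$ of the background tends to zero, so we measure perturbations relative to it. With $S$ the positive square root of the matrix $(\hg^{ij})$, put
\begin{gather}
h^{0\mu}=w\phi^\mu,\qquad k_\alpha^{0\mu}=w\kappa_\alpha^{0\mu},\qquad k_\alpha^{ij}=w(S\kappa_\alpha S)^{ij},\label{resc}\\
E=E_b+we,\qquad P=P_b+wp,\qquad v_i=\sqrt w\,\tilde v_i,\qquad z=W/w=1+e+p .\nonumber
\end{gather}
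Lengths and dot products of spatial covectors are taken in the metric induced by $\hg$, and $L=(1+|v|^2)^{1/2}$ is the Lorentz factor. We replace $(e,\tilde v_i,p)$ by
\begin{equation}
d=e+z|v|^2,\qquad J_i=zL\tilde v_i,\qquad y=p-we .\label{var}
\end{equation}
This change is invertible near zero, uniformly in $t$. The unknowns are
\begin{equation}
U=(V,y),\qquad V=(h^{ij},\phi^\mu,\kappa_\alpha^{\mu\nu},d,J_i).\label{U}
\end{equation}

The data $(g_0,\cK)$ determine $V_0=V(t_0)$. Indeed, we take $\phi^\mu=0$, read off $h^{ij}$, $k_j$ and $k_0^{ij}$, and solve $Z^\mu=0$ for $k_0^{0\mu}$. The constraint equations are
\begin{equation}
E_b+wd=\tfrac12\big[R(g_0)+(\mathrm{tr}\,\cK)^2-|\cK|^2\big],\qquad
aw^{3/2}J_i=\partial_i\mathrm{tr}\,\cK-(\mathrm{div}\,\cK)_i,\label{con}
\end{equation}
and they give $d$ and $J$. Thus $\|V_0\|_{H^s}\le C\varepsilon$. The value of $y(t_0)$ is not prescribed.

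We call a function of $(t,U)$ \emph{admissible} if it is bounded, with all its derivatives, for $t\ge t_0$ and small $|U|$. The letter $F$ denotes admissible matrices. We also set
\[
\sigma=\frac1{a\sqrt w},\qquad \cD=\partial_t+r,\qquad \Psi=(J_i,\kappa_j^{\mu\nu}),\qquad c_0=\tfrac13(H_\infty+r_\infty).
\]
By (C3), $c_0>0$ and $\sigma\le Ce^{-2c_0t}$.

\begin{lemma}\label{l1}
Eqs.~(\ref{red}) and (\ref{fl}) can be written as
\begin{equation}
\cA^0(t,U)\dot U+\cA^j(t,U)\partial_jU+\cB(t,U)U=0,\label{sym}
\end{equation}
with admissible coefficients and symmetric $\cA^\mu$, in such a way that
\begin{equation}
\cA^0=\mathrm{diag}(\cA,-\tau),\qquad \tau=\tau^{ik}J_iJ_k,\qquad |\cA^j_{yy}|\le C|J|.\label{str}
\end{equation}
Here $\cA$, $(\tau^{ik})$ and $\cB_{yy}$ are admissible and uniformly positive. After the $V$ rows are multiplied by $\cA^{-1}$, the rows of (\ref{sym}) are
\begin{gather}
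\dot J_i+(4H+\tfrac32r)J_i\simeq0,\qquad(\cD+H)\kappa_j^{\mu\nu}\simeq0,\label{n1}\\
\dot h^{ij}\approx0,\qquad \cD\phi^\mu=\kappa_0^{0\mu},\qquad(\cD+3H)\kappa_0^{0\mu}+2H^2\phi^\mu\approx-(d+3y)\delta^\mu_0,\label{n2}\\
(\cD+3H)\kappa_0^{ij}\approx-(2H^2\phi^0+d-y)\delta^{ij},\label{n3}\\
\cD d+3H(d+y)\approx0,\label{n4}\\
-\tau\dot y+\frac1\zeta\Big(y+d+\frac{rd}{3H}\Big)\approx\frac12\Big(3H\phi^0+\kappa_0^{ii}+\frac dH\Big).\label{n5}
\end{gather}
The sign $\simeq$ allows a remainder $\sqrt wF\Psi+\sigma F^j\partial_jU$. The sign $\approx$ allows a remainder $wFU+F\Psi+\sigma F^j\partial_jU$.
\end{lemma}

\begin{proof}
Whenever the chain rule produces $D_\alpha h$, we write $k_\alpha$. The metric and the fluid then have separate principal parts.

\emph{The metric.} We use
\[
\dot h=k_0,\qquad \dot k_j+Hk_j=D_jk_0,\qquad
a^{-2}\hg^{\alpha\beta}\partial_\alpha\partial_\beta h=\hg^{00}(\dot k_0+Hk_0)+2\hg^{0j}D_jk_0+\hg^{ij}D_ik_j .
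\]
Multiplying (\ref{red}) by $-2$ and the equation for $k_j$ by $\hg^{ij}$ gives the usual symmetric hyperbolic form of a wave equation. Its principal part acts in the same way on each component $\mu\nu$, so it is unchanged by (\ref{resc}). The equation for $k_j$ becomes the second of (\ref{n1}), since the terms from $\dot S$ and $D_jS$ have the form $wF\kappa_j$.

In the $ij$ component of (\ref{red}), the term $(3H^2+\dot H)\hg^{ij}$ occurs on both sides and cancels. From the $00$ component we subtract its background value. Every remaining term of (\ref{red}) carries a factor $w$, and $\mathcal Q$ carries $w^2$. At $J=0$ we have $e=d$, $p=y+wd$ and $v^j=O(w)$. Dividing by $w$ and using $\dot H=-w/2$ gives (\ref{n2}) and (\ref{n3}).

\emph{The principal part of the fluid.} Divide the first equation of (\ref{fl}) by $z$, and contract the second with $a\,\partial v_\nu/\partial v_i$. The coefficient of $D_\mu(E,v_i,P)$ is then the symmetric matrix of the quadratic form
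\begin{equation}
\mathcal E^\mu=z^{-1}v^\mu\,\delta E^2+Wv^\mu\,\delta v^\nu\delta v_\nu+2\,\delta v^\mu\,\delta P .
\end{equation}
Next divide the three equations by $w$, $w^{3/2}$ and $w$. This gives the system for $(e,\tilde v_i,p)$ with form $\mathcal E^\mu/w^2$. Its coefficients are admissible, because $\partial v^0/\partial v_i$ contains a factor $\sqrt w\,\tilde v$, while $v^0-1$, $\Theta-3H$, $\dot E_b$, $\dot P_b$ and $k_\alpha$ each contain a factor $w$. Every spatial derivative comes with a factor $\sigma$. We pass to $(d,J,y)$ and multiply by the transposed Jacobian, which preserves symmetry.

It remains to compute the $y$ direction. Fixing $d$ and $J$ means fixing $WL^2-P$ and $WLv_i$. The variation $\mathsf k$ that does so, normalized by $\delta P=1$, has $\delta E=|v|^2/L^2$ and $\delta v_i=-v_i/W$. Now
\[
\frac{\mathcal E^0}{v^0}=\frac{\delta E^2}{z}+W\Big(|\delta v|^2-\frac{(v\cdot\delta v)^2}{L^2}\Big)+\frac{2(v\cdot\delta v)\,\delta P}{L^2}.
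\]
When $\mathsf k$ is paired with an arbitrary variation, the terms in $v\cdot\delta v$ cancel and leave
\begin{equation}
\mathcal E^0(\mathsf k,\delta)=-\frac{v^0|v|^2}{WL^2}\,(\delta P-w\,\delta E).
\end{equation}
Since $\delta P-w\,\delta E=w\,\delta y$, the matrix $\cA^0$ is block diagonal, with
\[
\tau=\frac{v^0|\tilde v|^2}{z(L^2-w|v|^2)} .
\]
At $J=0$ the variation $\mathsf k$ changes only $P$, so $\cA^j_{yy}$ vanishes there. At $U=0$ the fluid block of $\cA$ is the identity, and $\cB_{yy}=1/\zeta$ by (\ref{dth}). This proves (\ref{str}) and the positivity statements.

\emph{The lower order terms of the fluid.} The normal and tangential parts of $\nabla_\mu\cT^{\mu\nu}=0$ are combinations of (\ref{fl}) whose only time derivatives are $\dot d$ and $\dot J_i$, respectively. Where $\tau\ne0$ such combinations are unique up to a factor. So they are the rows for $d$ and $J$ there, and by continuity everywhere. The tangential part is
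\[
\big(D_\mu+4H\delta_\mu^0-\tfrac12\hg_{\alpha\beta}k_\mu^{\alpha\beta}\big)(Wv^\mu v_i)+D_iP=-\tfrac12Wv_\alpha v_\beta k_i^{\alpha\beta},
\]
with $Wv^0v_i=(-\hg^{00})^{1/2}w^{3/2}J_i$. This gives the first of (\ref{n1}).

For (\ref{n4}) and (\ref{n5}) it is enough to find the undifferentiated terms at $\Psi=0$. There $v^0=(1-w\phi^0)^{1/2}$, and the undifferentiated terms of
\[
\nabla_\mu u^\mu=3Hv^0+D_\mu v^\mu-\tfrac12v^\mu\hg_{\alpha\beta}k_\mu^{\alpha\beta}
\]
add up to $3H-\frac w2(3H\phi^0+\kappa_0^{ii})+w^2FU$. The normal part of the conservation law reduces to $u^\mu\nabla_\mu E+W\nabla_\mu u^\mu=0$, which gives (\ref{n4}). The $y$ row reduces to $(\nabla_\mu u^\mu-\Theta)/w=0$, which gives (\ref{n5}) by (\ref{dth}).
\end{proof}

The term $-\tau\dot y$ in (\ref{n5}) has the sign of a negative relaxation time. It produces the mode of \cite{HL}, with growth rate $1/(\zeta\tau)$. Since $\tau$ vanishes wherever the fluid is at rest, (\ref{sym}) is neither hyperbolic nor parabolic, and we shall solve it on the whole future at once.

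\section{Stability of the cosmological model with $f(Q,T)=\alpha Q+\lambda T$}\label{s4}

Fix one choice of the matrices $F$ in Lemma~\ref{l1}, and hence of $\cB$. For a given small field $Y(t,x)$, let $\cL_Y$ be the linear operator in (\ref{sym}) with its coefficients evaluated at $(t,Y)$. The equation $\cL_YU=0$ again has the form (\ref{n1})--(\ref{n5}), with $F=F(t,Y)$ and $\tau=\tau(t,Y)$.

Let $\|f\|_{(t)}$ be the norm of $L^2(\mathbb T^3)$ at time $t$, and put
\[
\langle f,g\rangle=\int_{t_0}^\infty\!\!\int_{\mathbb T^3}e^{-2\Omega(t-t_0)}f\cdot g\,d^3x\,dt,\qquad\|f\|^2=\langle f,f\rangle .
\]
Integration by parts gives
\[
\langle\cL_YU,U\rangle=\big\langle(\Omega\cA^0-\tfrac12\dot\cA^0-\tfrac12\partial_j\cA^j+\cB)U,U\big\rangle-\tfrac12\int_{t=t_0}(V\cdot\cA V-\tau y^2)\,d^3x .
\]
Suppose that $|Y|+|\partial Y|\le\delta_1$. By (\ref{str}), the $VV$ block of the matrix on the right is at least $c\Omega-C$. Its mixed blocks are bounded independently of $\Omega$, and its $yy$ entry is at least $c-C\delta_1-C\Omega\delta_1^2$. We fix $\Omega$ large and then $\delta_1$ small, and obtain
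\begin{equation}
c\|U\|^2+\tfrac12\|\sqrt\tau\,y\|^2_{(t_0)}\le C\|V\|^2_{(t_0)}+\langle\cL_YU,U\rangle .\label{E0}
\end{equation}
The initial value of $y$ is on the left-hand side, which is why it need not be prescribed.

For higher derivatives we count $\partial_t$ twice: the weight of $\partial^I=\partial_t^{I_0}\partial_1^{I_1}\partial_2^{I_2}\partial_3^{I_3}$ is $|I|=2I_0+I_1+I_2+I_3$. Choose $s\ge24$ divisible by $4$ and so large that, with $l=s/2+2$,
\begin{equation}
8\Omega/(s-l)\le c_0 .\label{schoice}
\end{equation}
This is possible because $\Omega$ does not depend on $s$. Define
\[
\|U\|_k=\sum_{|I|\le k}\|\partial^IU\|,\qquad
|U|_k=\sum_{|I|\le k}\sup_x|\partial^IU(t,x)|,\qquad
[U]=\sup_{t\ge t_0}\big(|U|_l+e^{c_0t}|\Psi|_l\big).
\]
We use two standard facts on time slabs of unit length. First, $\sup|f|$ is bounded by the $L^2$ norms of the derivatives of weight at most $5$. Second, the $L^2$ norms of even order satisfy the usual interpolation inequality, as follows by extension in $t$ and Fourier transformation.

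In the next two lemmas $\|Y\|_s+[Y]\le\delta$, with $\delta$ small. The constants implied by $\lesssim$ do not depend on $Y$, $\delta$, $\varepsilon$ or the time $t_*$.

\begin{lemma}\label{l2}
Let $Y$ be smooth and vanish for $t\ge t_*$. Then $\cL_YU=0$ has a solution with $V(t_0)=V_0$ and
\begin{equation}
\|U\|_s\lesssim\varepsilon+\delta X,\qquad X=\sup_{t\le t_*}|U|_l<\infty .\label{hi}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: approximation.} Replace $\tau$ by $\tau+1/N$, with $N$ large, and project the unknown, the data and the equation onto the Fourier modes of frequency at most $N$. The result is a regular linear ODE system whose coefficients have bounded derivatives.

On $[t_0,t']$ impose the additional condition $y(t')=0$. The boundary term at $t'$ is then nonnegative, so (\ref{E0}) holds on this interval. It gives uniqueness, and hence existence, for this finite-dimensional boundary problem. It also bounds $U(t_0)$ independently of $t'$. Letting $t'\to\infty$ along a subsequence, we obtain a solution with $\|U\|\lesssim\varepsilon$. By the ODE, all the norms $\|U\|_k$ are finite.

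We now prove (\ref{hi}) for this solution, uniformly in $N$, and write $\tau$ for $\tau+1/N$. The equation will only be paired with derivatives of $U$, so the projection drops out. By (\ref{str}),
\begin{equation}
|\partial_j\tau|\lesssim\delta\sqrt\tau,\qquad|\cA^j_{yy}|\lesssim\sqrt\tau .\label{sq}
\end{equation}

Every product below has total weight at most $s+2$, and no factor of $Y$ has weight above $s$. Call a product \emph{exceptional} if one factor of $Y$ has weight above $l$. All its other factors then have weight below $l$, so its norm is $\lesssim\delta X$. In the remaining products the derivatives of the coefficients are bounded. They are $O(\delta)$ if they include a spatial derivative, and so are all such derivatives of $\tau$.

\emph{Step 2: time derivatives of $V$.} Apply $\partial^K$, with $|K|\le s-1$, to the $V$ rows and pair with $\partial^K\dot V$ on one slice. Since $\cA$ is positive, induction on $|K|$ gives
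\begin{equation}
\|\partial^K\dot V\|_{(t)}\lesssim\|\partial_x\partial^KU\|_{(t)}+\sum_{|M|\le|K|}\big(\|\partial^MU\|_{(t)}+X\|\partial^MY\|_{(t)}\big).\label{Vd}
\end{equation}
So a time derivative of $V$ costs only one unit of weight. We also have the trace identities
\begin{equation}
\|f\|_{(t_0)}^2=2\Omega\|f\|^2-2\langle f,\dot f\rangle,\qquad
\|\partial_xf\|_{(t_0)}^2=2\Omega\|\partial_xf\|^2+2\langle\Delta f,\dot f\rangle .\label{tr}
\end{equation}
Let $|I|=k\le s$. If $I_0=0$, then $\|\partial^IV\|_{(t_0)}\lesssim\varepsilon$. Otherwise $\partial^I=\partial^K\partial_t$, and (\ref{Vd}) and (\ref{tr}) yield
\begin{equation}
\|\partial^IV\|^2_{(t_0)}\lesssim\|\Delta\partial^KU\|\,\|\partial^IU\|+\|U\|_{k-1}\|U\|_k+\delta^2X^2 .\label{bd}
\end{equation}

\emph{Step 3: commutators.} Put
\[
\cN=\sum_{|K|=s-1}\|\sqrt\tau\,\partial^K\dot y\|,\qquad \mathcal M=\varepsilon+\delta\big(\|U\|_s+\cN+X\big).
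\]
Consider a non-exceptional term of $[\partial^I,\cL_Y]U$, with $|I|=k\ge1$, in which $\partial^M$ falls on a coefficient.
\begin{itemize}
\item If the coefficient is $\cA$ or $\cA^j$, then by (\ref{Vd}) the term is $\lesssim\|U\|_{k+1-|M|}+\delta X$. There is an extra factor $\delta$ when $|M|=1$.
\item If it is $\cB$, the term is $\lesssim\|U\|_{k-1}$.
\item If it is $\tau$, the term is $\lesssim\delta\|U\|_s$, unless $k=s$ and $|M|=1$. In that case it is $\lesssim\delta\cN$ by (\ref{sq}).
\end{itemize}
Hence $\|[\partial^I,\cL_Y]U\|\lesssim\|U\|_{k-1}+\mathcal M$. Applying (\ref{E0}) to $\partial^IU$ and using (\ref{bd}), we get
\[
\|\partial^IU\|^2\lesssim\|\Delta\partial^KU\|^2+\|U\|_{k-1}\|U\|_k+\mathcal M^2,
\]
where the first term is absent if $I_0=0$. The operator $\Delta\partial^K$ has weight $k$ and one time derivative fewer than $\partial^I$. Induction on $I_0$ therefore gives $\|U\|_k\lesssim\|U\|_{k-1}+\mathcal M$, and induction on $k$ gives
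\begin{equation}
\|U\|_s\lesssim\mathcal M .\label{M}
\end{equation}

\emph{Step 4: the quantity $\cN$.} Let $|K|=s-1$. This weight is odd, so $\partial^Ky=\partial_if$ for some $i$, where $f$ is a derivative of $y$ of weight $s-2$. Apply $\partial^K$ to the $y$ row and pair with $\partial_i\dot f$:
\[
\|\sqrt\tau\,\partial_i\dot f\|^2=\langle\sqrt\tau\,G_1+G_2+\cA^j_{yV}\partial_j\partial^KV,\ \partial_i\dot f\rangle .
\]
Here $\sqrt\tau\,G_1$ collects $\cA^j_{yy}\partial_j\partial^Ky$ and the terms in which $\tau$ carries a derivative of weight one. By (\ref{sq}), $\|G_1\|\lesssim\|U\|_s$.

In $G_2$ every factor has weight at most $s-1$. Hence
\[
|\langle G_2,\partial_i\dot f\rangle|=|\langle\partial_iG_2,\dot f\rangle|\lesssim(\|U\|_s+\delta X)\|U\|_s .
\]
We integrate the last term by parts in $t$ and then in $x^j$. It becomes
\[
-\int_{t=t_0}\!\cA^j_{yV}\partial_j\partial^KV\,\partial_if\,d^3x
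+\big\langle(2\Omega\cA^j_{yV}-\dot\cA^j_{yV})\partial_j\partial^KV,\partial_if\big\rangle
+\big\langle\partial^K\dot V,\partial_j(\cA^j_{Vy}\partial_if)\big\rangle .
\]
By (\ref{Vd})--(\ref{bd}) this is $\lesssim(\varepsilon+\|U\|_s+\delta X)^2$. Therefore $\cN\lesssim\varepsilon+\|U\|_s+\delta X$. For small $\delta$, inserting this in (\ref{M}) proves (\ref{hi}).

\emph{Step 5: the limit.} Interpolation gives $X\le C(t_*)\|U\|^{1-\theta}\|U\|_s^\theta$ with $\theta=(l+6)/s<1$. Together with $\|U\|\lesssim\varepsilon$ and (\ref{hi}), this bounds $\|U\|_s$ uniformly in $N$. A subsequence converges weakly in this norm, and its derivatives of weight at most $l$ converge uniformly on compact sets. The limit solves the problem and satisfies (\ref{hi}).
\end{proof}

The norm $\|U\|_s$ still allows growth like $e^{\Omega t}$. The next lemma shows that the expansion removes this growth at low order.

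\begin{lemma}\label{l3}
If $\cL_YU=0$ and $\|U\|_s<\infty$, then $[U]\lesssim\|U\|_s$.
\end{lemma}

\begin{proof}
Let $t_2-t_0$ be a large integer, and now put $X=\sup_{t\le t_2}|U|_l$. On each unit slab we interpolate the order $l+8$ between $l$ and $s$. With $\theta=8/(s-l)$ and (\ref{schoice}), this gives for $t\le t_2$
\[
|U|_{l+2}\lesssim X^{1-\theta}\big(e^{\Omega t}\|U\|_s\big)^\theta\lesssim e^{c_0t}(X+\|U\|_s).
\]
Both $|\sigma|_l$ and $|\tau|_l$ are $\lesssim e^{-2c_0t}$, the latter because $[Y]\le\delta$. Hence
\begin{equation}
|\sigma F^j\partial_jU|_l+|\tau\dot y|_l\lesssim e^{-c_0t}(X+\|U\|_s).\label{loss}
\end{equation}

Take $t_1$ so large that $H+r\ge2c_0$ and $4H+\frac32r\ge2c_0$ for $t\ge t_1$. We write $C_1$ for constants that depend on $t_1$. All other constants are independent of $t_1$ and $t_2$. On $[t_0,t_1]$ we have $|U|_l\le C_1\|U\|_s$.

Suppose that a linear combination $f$ of the components of $U$ obeys a damped equation $\dot f+\chi(t)f=g$, where $\chi\ge2c_0$ has bounded derivatives. Then
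\begin{equation}
\mathsf n(f)\lesssim C_1\|U\|_s+\mathsf n(g),\label{ode}
\end{equation}
where $\mathsf n$ is any of $\sup|\cdot|_l$, $\sup e^{c_0t}|\cdot|_l$ and $\int|\cdot|_l\,dt$, taken over $[t_1,t_2]$. For spatial derivatives this is Duhamel's formula. Time derivatives are then read off from the equation.

Apply (\ref{ode}) to (\ref{n1}). The term $\sqrt wF\Psi$ is absorbed if $t_1$ is large, so (\ref{loss}) gives
\begin{equation}
|\Psi|_l\lesssim e^{-c_0t}\big(X+C_1\|U\|_s\big).\label{psi}
\end{equation}
Every remainder in (\ref{n2})--(\ref{n5}), and also $\tau\dot y$, is thus $\lesssim(w+e^{-c_0t})(X+C_1\|U\|_s)$ in the norm $|\cdot|_l$. Its supremum and its integral over $[t_1,t_2]$ are therefore $\lesssim\Sigma$, where
\[
\Sigma=C_1\|U\|_s+o(1)X
\]
and $o(1)\to0$ as $t_1\to\infty$. From now on $\approx$ also allows terms in $\tau\dot y$.

Introduce the combinations
\[
x_1=H(\kappa_0^{00}+H\phi^0)-d,\qquad x_2=3H\phi^0+\kappa_0^{ii}+d/H .
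\]
Since $\dot H=-w/2$, Eqs.~(\ref{n2})--(\ref{n5}) give the triangular system
\begin{equation}
(\cD+2H)x_1\approx0,\quad(\cD+3H)x_2\approx3x_1,\quad
\dot d\approx-\tfrac32H\zeta x_2,\quad y\approx-d-\frac{rd}{3H}+\tfrac12\zeta x_2 .\label{tri}
\end{equation}
By (\ref{ode}), the suprema and the integrals of $|x_1|_l$ and $|x_2|_l$ are $\lesssim\Sigma$. Integrating the equations for $d$ and $h^{ij}$ gives $|d|_l+|h^{ij}|_l\lesssim\Sigma$, and then $|y|_l\lesssim\Sigma$. Next, (\ref{n2}) factorizes as
\[
(\cD+2H)(\kappa_0^{0\mu}+H\phi^\mu)\approx-(d+3y)\delta_0^\mu,\qquad(\cD+H)\phi^\mu=\kappa_0^{0\mu}+H\phi^\mu .
\]
These equations and (\ref{n3}) are damped, so $|\phi|_l+|\kappa_0|_l\lesssim\Sigma$.

Altogether $X\lesssim C_1\|U\|_s+o(1)X$. We fix $t_1$ large enough to absorb the last term, let $t_2\to\infty$, and use (\ref{psi}).
\end{proof}

\begin{proof}[Proof of the theorem]
\emph{Existence and uniqueness.} For small $\delta$, the two lemmas give a solution of $\cL_YU=0$, $V(t_0)=V_0$, with
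\begin{equation}
\|U\|_s+[U]\le C\varepsilon .\label{main}
\end{equation}
Any $Y$ with $\|Y\|_s+[Y]$ small can be shifted in time, mollified and cut off, at the cost of a fixed factor in these norms. After decreasing $\delta$ and passing to the limit as in Step 5, we obtain (\ref{main}) for every $Y$ in the set $\mathcal X=\{\|Y\|_s+[Y]\le\delta\}$. The solution is unique by (\ref{E0}). If $C\varepsilon\le\delta$, the map $Y\mapsto U$ sends $\mathcal X$ into itself.

The set $\mathcal X$ is complete for the norm $\|\cdot\|$. For two pairs $(Y,U)$ and $(Y',U')$,
\[
|\cL_{Y'}(U'-U)|=|(\cL_Y-\cL_{Y'})U|\lesssim\varepsilon|Y-Y'| .
\]
By (\ref{E0}), $\|U-U'\|\lesssim\varepsilon\|Y-Y'\|$. So the map is a contraction for small $\varepsilon$, and its fixed point solves (\ref{sym}). The last estimate uses only $|Y'|+|\partial Y'|\le\delta_1$ and $\|U'\|<\infty$. Taking $Y=U$ and $Y'=U'$ proves (iii).

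\emph{The field equations.} The differences $k_j-D_jh$ vanish initially and obey a homogeneous linear ODE in $t$, so they vanish everywhere. Hence (\ref{red}) and (\ref{fl}) hold, and in particular $\nabla_\mu\cT^{\mu\nu}=0$. The standard propagation of the gauge \cite{Fried} now applies. The Bianchi identity gives a homogeneous linear wave equation for $Z^\mu$. Initially $Z^\mu=0$, and the constraints (\ref{con}) imply $\partial_0Z^\mu=0$ there. Thus $Z^\mu\equiv0$, and (\ref{sys}) holds.

\emph{Asymptotics.} Statement (i) follows from (\ref{main}), because $|\dot h^{ij}|\lesssim\varepsilon w$ is integrable. The quantities $h^{0\mu}$, $D_\alpha h$ and $D_\alpha D_\beta h$ are $O(\varepsilon w)$, and $\dot H=O(w)$. The conformal transformation formula for the Riemann tensor then gives the curvature statement in (ii).

Finally, consider a future directed causal geodesic. Let a prime denote the affine derivative, and put $\ell^\mu=ax'^\mu$, so that $\ell^0=t'$ and $|\ell|\lesssim t'$. The geodesic equation gives
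\[
t''=-H\big[(\ell^0)^2-\hg^{00}\hg_{\mu\nu}\ell^\mu\ell^\nu\big]-a^{-1}\hat\Gamma^0_{\mu\nu}\ell^\mu\ell^\nu\le C\varepsilon w\,t'^2,
\]
since the bracket is nonnegative. As $w$ is integrable, $t'$ is bounded. The geodesic therefore continues to arbitrarily large $t$, and it needs infinite affine parameter to do so.
\end{proof}

For the hybrid law the theorem says that $\rho$ and $\bar p$ differ from their background values by $O(\varepsilon/t^2)$. This rate cannot be improved, because a time translate of the background attains it. Furthermore,
\[
\rho+\bar p=\frac{w}{A+B}\,[1+O(\varepsilon)]>0,
\]
and on the background $\rho$ and $\rho-\bar p\ge3H\xi$ are bounded away from zero. Hence the null, weak and dominant energy conditions hold at every point of the perturbed space-time. The strong energy condition fails at late times. With $\Theta=\nabla_\mu u^\mu$, the local deceleration parameter is
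\begin{equation}
q=-1-\frac{3u^\mu\nabla_\mu\Theta}{\Theta^2}=-1+\frac{n\eta}{(\beta t+\eta)^2}+O(\varepsilon/t^2).
\end{equation}
If the background decelerates at $t_0$ and $\varepsilon$ is small, every flow line passes from deceleration to acceleration.

Rotating flows are included. On a torus of period $2\pi$, take $g_0$ unperturbed and add to $\cK$ a small multiple of $\sin x^3\,dx^1dx^3+\cos x^3\,dx^2dx^3$. Then (\ref{con}) gives $J\cdot\mathrm{curl}\,J\neq0$, so $u^\mu$ is not hypersurface orthogonal.

\section{Discussion and conclusion}\label{s5}

We have studied inhomogeneous perturbations of the bulk viscous hybrid model in $f(Q,T)=\alpha Q+\lambda T$ gravity without linearizing. Ref.~\cite{K} established a homogeneous solution with a transition to acceleration. We have extended it to an open set of initial geometries, each of which has a unique non-runaway development with the same transition, the same energy conditions and the same de Sitter limit. The result covers all couplings compatible with the weak energy condition, from a sufficiently late time. Under (\ref{par}), and in particular for the parameters of \cite{K}, it holds from any time after the big bang. The choice $\alpha=-1$, $\lambda=0$ gives the result in GR.

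The negative sign of $\vartheta_s^2$ therefore does not prevent stability. That quantity is the slope of $\bar p$ along the background, whereas the pressure of a perturbed viscous fluid also responds to its expansion rate. In the proof, short wavelengths are controlled by the sign of $\zeta$ and late times by the system (\ref{tri}).

The result is not a consequence of the stability of de Sitter space. The hybrid law obeys $\dot H=-(n/\eta)(H-H_\infty)^2$, so its limit attracts from one side only. The bound $O(\varepsilon w)$ keeps every point of space on that side.

The theorem has three limitations. First, it does not make Eckart's theory causal or remove the modes of \cite{HL}. It shows that one choice of the initial viscous stress avoids them for all time, with no restriction on the nearby initial geometry. When the fluid is initially at rest on the slice there is nothing to choose, since then $\bar p=\gamma\rho-\xi\,\mathrm{tr}\,\cK$. Second, the size $\varepsilon_0$ depends on $t_0$ and on the torus, and we have not estimated it. Third, we do not treat the model $\alpha Q^{m+1}+\lambda T$ with $m\neq0$. There the affine connection is dynamical, and the strong coupling and ghost problems of $f(Q)$ cosmology \cite{Gomes} would have to be addressed first.

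\medskip
\noindent\textbf{Data availability} No data were produced or analyzed in this work.

\begin{thebibliography}{99}
\bibitem{SN} A. G. Riess et al., Astron. J. \textbf{116}, 1009 (1998); S. Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{BHK} J. Beltr\'an Jim\'enez, L. Heisenberg and T. Koivisto, Phys. Rev. D \textbf{98}, 044048 (2018).
\bibitem{Xu} Y. Xu, G. Li, T. Harko and S.-D. Liang, Eur. Phys. J. C \textbf{79}, 708 (2019).
\bibitem{Eckart} C. Eckart, Phys. Rev. \textbf{58}, 919 (1940).
\bibitem{K} M. Koussour, S. H. Shekh, M. Bennai and T. Ouali, arXiv:2211.07991.
\bibitem{Arora} S. Arora, S. K. J. Pacif, A. Parida and P. K. Sahoo, J. High Energy Astrophys. \textbf{33}, 1 (2022).
\bibitem{K2} M. Koussour et al., arXiv:2405.07251.
\bibitem{NF} A. N\'ajera and A. Fajardo, arXiv:2111.04205.
\bibitem{SM} A. Sasidharan and T. K. Mathew, arXiv:1511.05287.
\bibitem{HVZ} W. S. Hip\'olito-Ricaldi, H. E. S. Velten and W. Zimdahl, arXiv:0902.4710.
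\bibitem{Moreno} D. R. Moreno, J. B. Orjuela-Quintana and Y. Rodr\'iguez, arXiv:2610.35405.
\bibitem{Ring} H. Ringstr\"om, Invent. Math. \textbf{173}, 123 (2008).
\bibitem{RS} I. Rodnianski and J. Speck, J. Eur. Math. Soc. \textbf{15}, 2369 (2013); J. Speck, Selecta Math. \textbf{18}, 633 (2012).
\bibitem{Oli} T. A. Oliynyk, Commun. Math. Phys. \textbf{346}, 293 (2016), arXiv:1505.00857.
\bibitem{LW} C. Liu and C. Wei, arXiv:1810.11788.
\bibitem{HL} W. A. Hiscock and L. Lindblom, Phys. Rev. D \textbf{31}, 725 (1985).
\bibitem{Dis} M. M. Disconzi, arXiv:1310.1954; M. Czubak and M. M. Disconzi, arXiv:1407.6963.
\bibitem{BDN} F. S. Bemfica, M. M. Disconzi and J. Noronha, arXiv:1708.06255; Phys. Rev. Lett. \textbf{122}, 221602 (2019).
\bibitem{Gav} L. Gavassino, arXiv:2602.21254.
\bibitem{Dirac} P. A. M. Dirac, Proc. R. Soc. Lond. A \textbf{167}, 148 (1938).
\bibitem{Fr} K. O. Friedrichs, Commun. Pure Appl. Math. \textbf{11}, 333 (1958).
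\bibitem{Secchi} P. Secchi, Arch. Ration. Mech. Anal. \textbf{134}, 155 (1996).
\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. \textbf{36}, 827 (2023).
\bibitem{FC} S. B. Fisher and E. D. Carlson, Phys. Rev. D \textbf{100}, 064059 (2019).
\bibitem{Fried} H. Friedrich, Commun. Math. Phys. \textbf{100}, 525 (1985).
\bibitem{Gomes} D. A. Gomes, J. Beltr\'an Jim\'enez, A. Jim\'enez Cano and T. S. Koivisto, Phys. Rev. Lett. \textbf{132}, 141401 (2024).
\end{thebibliography}

\end{document}
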